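# The classification of 𝒜(1)-modules of finite type and the action of the Picard group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Powell classified the finite 𝒜(1)-modules whose restriction to E(1) is stably indecomposable, and described the action of the Picard group on them. We remove the hypothesis on the restriction and weaken finiteness to finite type, with no boundedness assumption. Every such module is uniquely a direct sum of explicit indecomposables. We give rules for their Margolis homology, for duality, and for the action of the whole Picard group.

## 1. Introduction

Let $\mathbb F=\mathbb F_2$ and $A=\mathcal A(1)$. The algebra $A$ is generated by $x=Sq^1$ and $y=Sq^2$, subject to $x^2=0$ and $y^2=xyx$. Put $z=y^2$, so that $xz=zx=0$. The subalgebra $E(1)$ is generated by $Q_0=x$ and $Q_1=xy+yx$, and $Q_0Q_1=z$.

Modules are $\mathbb Z$-graded, and all maps and subspaces are homogeneous. *Finite type* means finite-dimensional in each degree. An $A$-module is *reduced* if $y^3$ kills it. We use the following standard facts [M, Br].

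- Free modules are injective.
- Every module is the direct sum of a free module and a reduced one, each unique up to isomorphism.
- Two modules are stably isomorphic ($\simeq$) exactly when their reduced parts are isomorphic.

The same facts hold over $E(1)$, with $z$ in place of $y^3$.

### 1.1 Known results

Adams and Priddy [AP] showed that the Picard group of $A$ is generated by $\Sigma\mathbb F$, $\Omega\mathbb F$ and the Joker $J=\Sigma^{-2}A/Axy$. One may replace $\Omega\mathbb F$ by the question mark $\Theta=\Sigma^3\Omega^{-1}J$, which has basis $q,xq,yxq$ with $|q|=-1$ (see [P, §2]).

Powell [P, §6] classified the finite modules whose restriction to $E(1)$ is stably indecomposable. The main case is that of the lightning flash $\Lambda_s$. This has basis $u_i,w_i$ for $1\le i\le s$, with
$$|u_i|=2i-3,\qquad Q_0u_i=w_i,\qquad Q_1u_i=w_{i+1}\quad(w_{s+1}=0).$$
There are four reduced modules restricting stably to $\Lambda_1$, and eight restricting to $\Lambda_s$ for each $s\ge2$. Powell determined the action of the Picard group and of duality on them, and noted that no general classification was available.

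Yu [Y] (see also [Br]) classified the bounded-below $Q_0$-acyclic modules with one-dimensional $Q_1$-homology. Adamyk [Ad] classified the bounded-below $Q_1$-acyclic modules of finite type.

There is also relevant work in representation theory, because $A/(y^3)$ is a semidihedral algebra. Bondarenko and Drozd [BD] proved that these algebras are tame. Crawley-Boevey [CB2] classified their finite-dimensional ungraded modules by strings and bands, over fields with more than two elements. The related theorems for clans and clannish algebras [CB1, Bo, H, BC] also concern finite-dimensional modules. Infinite modules are treated in [CB3] for string algebras, where the idempotents that appear below are absent.

### 1.2 Statements

A *marked module* is a graded vector space $W$ with operators $x,\eta$ of degrees $1,2$ such that
$$x^2=\eta^2=x\eta x=0,$$
together with an idempotent $e$ on $\ker\eta/\operatorname{im}\eta$. Choose an idempotent $\varepsilon$ on $W$ that induces $e$ and satisfies $\varepsilon\eta=\eta\varepsilon=0$. Put $U=\varepsilon W$ and
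$$M(W,\varepsilon)=W\oplus aU\oplus bU\oplus cU\oplus dU .$$
Here $au,bu,cu,du$ are copies of $u$ with degree shifted by $-2,-1,1,2$. The action is
$$x:\ w\mapsto xw,\ \ au\mapsto bu,\ \ cu\mapsto du;\qquad y:\ w\mapsto \eta w+d\varepsilon w,\ \ au\mapsto u,\ \ bu\mapsto cu,$$
and is zero otherwise. Thus each $u\in U$ becomes the middle class of a Joker.

**Theorem A.** *This construction is a bijection, compatible with direct sums, from isomorphism classes of marked modules to isomorphism classes of reduced $A$-modules. No finiteness or boundedness is assumed. Over $E(1)$ we have $M(W,\varepsilon)\simeq W$, where $Q_0=x$ and $Q_1=x\eta+\eta x$ on $W$.*

A *diagram* $\Gamma$ is a graph whose nodes have integer degrees, with finitely many nodes in each degree. Each node has two sides. On each side it is of one of three kinds, which we list in increasing order.

- On its $x$-side it is a *top* (the head of an $x$-arrow), *open* (unattached), or a *bottom* (the tail of an $x$-arrow).
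- On its $y$-side it is the *head* of a $y$-arrow, *special*, or the *tail* of a $y$-arrow.

Each side meets at most one edge. An $x$-arrow raises degree by $1$ and a $y$-arrow raises it by $2$. A special node is either joined by a *special edge* to another special node of the same degree, or is a *special end*. No $y$-arrow may go from a top to a bottom.

A node has an *itinerary* on each side. Record its kind on that side and cross the edge there, staying put at a special end. Then pass to the other side and repeat. Stop on recording "open". The diagram is *primitive* if no two nodes of equal degree have the same two itineraries. In that case the nodes of a special edge have different $x$-itineraries, since otherwise their $y$-itineraries would agree as well. The node with the lexicographically smaller $x$-itinerary is the *lower* node.

A *local system* $L$ consists of a nonzero finite-dimensional space $L_p$ at each node, an isomorphism along each edge, and an idempotent at each special end.

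For primitive $\Gamma$, put $W=\bigoplus L_p$, with $x$ and $\eta$ given by the arrows. Let $\varepsilon$ be zero at nonspecial nodes and the given idempotent at special ends. On a special edge with lower node $p$ and other node $r$, put $\varepsilon v_p=\varepsilon v_r=v_r$ for corresponding vectors $v_p,v_r$. Write $M(\Gamma,L)=M(W,\varepsilon)$.

**Theorem B.** *The assignment $(\Gamma,L)\mapsto M(\Gamma,L)$ is a bijection from isomorphism classes of primitive diagrams with local system to isomorphism classes of reduced $A$-modules of finite type.*

*Every module of finite type is a direct sum of indecomposables, with uniquely determined multiplicities. The nonfree indecomposables correspond to the following primitive diagrams and local systems:*

1. *a finite or infinite path with no special end, and $L=\mathbb F$;*
2. *a finite or infinite path with one special end, and $L=\mathbb F$ with idempotent $0$ or $1$;*
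3. *a finite path with two special ends, and an indecomposable pair of idempotents (these are listed in §6);*
4. *a cycle, with monodromy $\mathbb F[T]/(g^r)$, where $r\ge1$ and $g\ne T$ is irreducible.*

Let $\Gamma_1$ be the graph on the same nodes with one arrow for each directed path $xy$ or $yx$ in $\Gamma$. The local system induces one on $\Gamma_1$.

**Theorem C.** *For $M=M(\Gamma,L)$, the group $H(M;Q_0)$ is the sum of the $L_p$ over the open nodes. In particular $\dim H(M;Q_0)\le2$ for every indecomposable $M$ of finite type.*

*The components of $\Gamma_1$ are finite paths and cycles, and $H(M;Q_1)$ is the sum of their contributions:*

- *a path with an odd number of nodes contributes one copy of $L_p$, where $p$ is an end node;*
- *a path with an even number of nodes contributes $0$;*
- *a cycle with monodromy $T$ contributes $\ker(1+T)$ in its lower degree and $\operatorname{coker}(1+T)$ in its upper degree.*

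Say that tops and open nodes have *class K*, and that bottoms have *class B*. Call a $y$-arrow from an open node to a bottom *exceptional*. Define $(\Gamma^\natural,L^\natural)$ by the following steps, carrying along the spaces and isomorphisms of $L$.

1. Delete both nodes of each exceptional arrow.
2. Replace each remaining node $p$ by a node $p'$, of degree $|p|-1$ for class K and $|p|+1$ for class B. Reverse the remaining $x$-arrows.
3. Turn each $y$-arrow from class B to class K into a special edge. Turn each special edge of $\Gamma$ between $p$ of class K and $r$ of class B into a $y$-arrow $p'\to r'$. Keep the other $y$-arrows and special edges, and the special ends.
4. At each special end that had class B, replace the idempotent $e$ by $1+e$.
5. For each remaining node $p$ that was open in $\Gamma$, append $p'\xrightarrow{x}p''\xrightarrow{y}p'''$, carrying copies of $L_p$.

**Theorem D.** *Let $M=M(\Gamma,L)$.*

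1. *$J\otimes M\simeq M(\Gamma,L^c)$, where $L^c$ is obtained by replacing $e$ by $1+e$ at every special end.*
2. *$\Gamma^\natural$ is primitive, and $\Theta\otimes M\simeq M(\Gamma^\natural,L^\natural)$.*
3. *The dual of $M$ is obtained by reversing arrows, negating degrees and dualizing $L$.*

Since $\Omega^{-1}M\simeq\Sigma^{-3}J\otimes\Theta\otimes M$, this determines the action of the whole Picard group.

**Corollary E.** *Put*
$$G(t)=\prod_{r\ge1}\frac{(1-t^{2r})^2}{(1-t^r)^4\,(1-2t^{2r})}=1+4t+14t^2+40t^3+106t^4+\cdots .$$
*The number of isomorphism classes of reduced modules restricting stably to $\Lambda_s^{\oplus n}$ is the coefficient of $t^n$ in $G(t)$ if $s=1$. If $s\ge3$, it is the coefficient of $t^n$ in*
$$G(t)^2=1+8t+44t^2+192t^3+728t^4+\cdots .$$
*For all $s,n\ge1$, some indecomposable module restricts stably to $\Lambda_s^{\oplus n}$.*

Powell's numbers $4$ and $8$ are the linear coefficients.

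**What is new.** For finite modules, Theorem B is a graded $\mathbb F_2$-version of the string and band classification of [CB2], and I do not claim that such a list is new in that case. To my knowledge the following are new:

- Theorem A for arbitrary modules;
- Theorem B for infinite modules, including unbounded ones;
- Theorems C and D(1),(2) in this generality;
- Corollary E for $n\ge2$.

Section 4 also removes the boundedness hypothesis from Adamyk's theorem.

The proofs do not use the classifications cited above. The idea of reducing a matrix problem to another of the same form, used in §3, is due to Nazarova–Roiter [NR] and Bondarenko [Bo]. The orientation of special edges by comparing words follows [CB1].

## 2. Proof of Theorem A

On $M(W,\varepsilon)$ we have $x^2=0$. Both $y^2$ and $xyx$ send $au$ to $du$ and kill the other summands. So $M(W,\varepsilon)$ is a reduced $A$-module. The subspace $aU$ generates a free $E(1)$-submodule, spanned by the elements $au,\ bu,\ cu+xu,\ du$. The quotient is $W$ with the stated action. Compatibility with direct sums is clear.

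**Lemma 2.1.** *Let $N$ be an $A$-module and $C$ a complement of $\operatorname{im}\eta$ in $\ker\varepsilon$. Let $\varphi:W\to N$ and $\alpha:U\to N$ be linear maps of degrees $0$ and $-2$ such that*
$$x\varphi=\varphi x,\qquad y\alpha=\varphi\ \text{ on }U,\qquad y\varphi=\varphi\eta\ \text{ on }C. \tag{2.1}$$
*Then $\varphi$ and $au\mapsto\alpha u$ extend to an $A$-map $M(W,\varepsilon)\to N$.*

*Proof.* The map $\Delta=y\varphi+\varphi\eta+z\alpha\varepsilon$ vanishes on $U\oplus C$. Also $\operatorname{im}\eta=\eta C$, and $\Delta(\eta w)=z\varphi(w)$ for $w\in C$. Hence $x\Delta=0$, which gives $z\varphi=xy\varphi x=\varphi x\eta x=0$. Therefore $\Delta=0$.

Send $bu,cu,du$ to $x\alpha u,\ yx\alpha u,\ z\alpha u$. The remaining relations follow from those of $A$ and from $yz\alpha=z\varphi|_U=0$. ∎

**Step 1: every reduced module $M$ occurs.** Choose a linear retraction $\rho:M\to zM$ and a linear map $s:zM\to M$ with $zs=1$. Replace $s$ by $s+xs\rho xys$, and then replace the new $s$ by $s+ys\rho ys$. This keeps $zs=1$ and achieves
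$$\rho xys=0,\qquad \rho ys=0.$$

Let $W$ be the common kernel of $\rho z,\rho xy,\rho x,\rho$. The composites of these four maps with $s,xs,yxs,zs$ form a lower unitriangular matrix. So $s,xs,yxs,zs$ are injective, and $M$ is the direct sum of their images and $W$.

The subspace $W$ is stable under $x$ and under $\eta=(1+\rho)y$, and it contains the image of $ys$. Put $\varepsilon=ys\rho y$ on $W$. Using $zW=0$ and $xz=yz=0$ on $M$, we get
$$\eta^2=x\eta x=\varepsilon\eta=\eta\varepsilon=0,\qquad \varepsilon ys=ys.$$
So $\varepsilon$ is an idempotent with image $U=\operatorname{im}(ys)$. For $u=ys(m)$, identify $au,bu,cu,du$ with $s(m),\ xs(m),\ yxs(m),\ m$. This gives $M\cong M(W,\varepsilon)$.

**Step 2: an isomorphism $f:W\to W'$ of marked modules gives $M(W,\varepsilon)\cong M(W',\varepsilon')$.** Put $\theta=\varepsilon'f|_U$. This is the isomorphism $U\to U'$ induced on the images of $e$ and $e'$.

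Since $f$ respects the markings, $f+\theta$ maps $U$ into $\operatorname{im}\eta$, and $\varepsilon'f(1+\varepsilon)$ kills $\ker\eta$. So we can choose $h:U\to\ker\varepsilon'$ and $\delta:W\to U'$ with
$$\eta h=f|_U+\theta,\qquad \delta\eta=\varepsilon'f(1+\varepsilon),\qquad\delta\varepsilon=0.$$
Direct substitution shows that
$$\varphi=f+b\,\delta x\eta+c\,\delta x+d\,\delta,\qquad \alpha=a\,\theta+h+b\,\delta x$$
satisfy (2.1). They therefore define an $A$-map $\Phi$. Construct $\Psi$ from $f^{-1}$ in the same way.

Write $M=M(W,\varepsilon)$ and $\operatorname{rad}M=xM+yM$. The map $\Psi\Phi+1$ sends $M$ into $W+\operatorname{rad}M$, and sends $W$ into $\operatorname{rad}M$. Its square has image in $\operatorname{rad}M$, so it is nilpotent. The same holds for $\Phi\Psi+1$, so $\Phi$ is invertible. In particular, the choice of $\varepsilon$ does not matter.

**Step 3: the converse.** Let $\Phi:M\to M'$ be an $A$-map between two such modules. The subspace $R=bU\oplus cU\oplus dU$ is a submodule of $\ker z$, with quotient $(W,x,\eta)$. Moreover $\Phi(dU)\subset zM'=dU'$. So the component $f:W\to W'$ of $\Phi$ commutes with $x$ and $\eta$.

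For $u\in U$ we have $\Phi u\in yM'$, so $fu\in U'+\operatorname{im}\eta$. If $\eta w=\varepsilon w=0$, then $y\Phi w=0$, and the $d$-component of this equation gives $\varepsilon'fw=0$. Thus $f$ respects the markings.

Suppose $\Phi$ has an inverse, with component $g:W'\to W$. Since $R'\subset xM'+yxM'$, the endomorphism $gf+1$ has image in $xW+\eta xW$. It is therefore nilpotent, and so is $fg+1$. Hence $f$ is invertible. ∎

## 3. A matrix problem

### 3.1 Statement

A *bunch* consists of the following data:

- a countable set of vertices, each with two sides;
- for each side, its own finite nonempty totally ordered set of *letters*;
- an involution $\ell\mapsto\ell^*$ on the set of all letters, each fixed letter being declared *special* or *terminal*.

The other letters are *ordinary*. Let $O(\ell)$ be the set of letters on the side opposite to $\ell$.

A *representation* $V$ has a finite-dimensional space $V_v$ at each vertex. For each side of $v$, this space has an exhaustive increasing filtration indexed by the letters of that side. There are mutually inverse isomorphisms $\operatorname{gr}_\ell\cong\operatorname{gr}_{\ell^*}$ for ordinary $\ell$, and there is an idempotent on $\operatorname{gr}_\ell$ for special $\ell$. Infinitely many $V_v$ may be nonzero.

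For a set $S$ of vertices, a *morphism over $S$* is a family of filtered maps at the vertices of $S$. It must commute with those isomorphisms and idempotents that involve only vertices of $S$.

A *diagram* over a bunch has finitely many nodes over each vertex. Each node has two half-edges $h,\sigma h$, labelled by letters $\ell(h),\ell(\sigma h)$ from the two sides of its vertex. There is an involution $\iota$ on half-edges with $\ell(\iota h)=\ell(h)^*$, which fixes those with terminal letters. Its two-element orbits are the edges. Its fixed points with special letters are the special ends. The itinerary of $h$ is
$$I(h)=\big(\ell(h),\ \ell(\sigma\iota h),\ \ell((\sigma\iota)^2h),\ \dots\big),$$
stopped at the first terminal letter. Primitivity, lower nodes and local systems are defined as in §1.2.

For primitive $\Gamma$, define $V(\Gamma,L)$ as follows. At $v$ take the sum of the $L_p$ over $v$, filtered by the letters of the nodes. Use the isomorphisms of $L$ on ordinary edges and its idempotents at special ends. On each special edge use *either* the idempotent $v_p,v_r\mapsto v_r$, where $p$ is the lower node, *or* its complement.

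**Theorem 3.1.** *The isomorphism class of $V(\Gamma,L)$ does not depend on these choices. The construction is a bijection from isomorphism classes of primitive diagrams with local system to isomorphism classes of representations.*

*The representation $V(\Gamma,L)$ is indecomposable exactly when $\Gamma$ is connected and $L$ is indecomposable. Every representation is a direct sum of indecomposables, with unique multiplicities.*

### 3.2 Two lifting lemmas

**Lemma 3.2.** *Let $X$ and $\tilde X$ each have two finite filtrations. Suppose given maps on the graded pieces of each filtration. Assume that they respect the other filtration and induce the same maps on the doubly graded pieces. Then they come from a bifiltered map $X\to\tilde X$.*

*Proof.* Two filtrations can be split simultaneously, say $X=\bigoplus X_{mn}$ and $\tilde X=\bigoplus\tilde X_{mn}$. The data consistently prescribe the blocks $X_{mn}\to\tilde X_{m'n'}$ with $m=m'$ or $n=n'$. Set the other blocks equal to zero. ∎

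Now let $X$ be finite-dimensional, with one finite filtration $F$ and an idempotent $e$. There are two basic examples.

- $T_m^i$ is one-dimensional, lies in filtration exactly $m$, and has $e=i\in\{0,1\}$.
- $P_{mn}$, for $m<n$, has basis $v,ev$ in filtrations exactly $m,n$.

*Every $X$ is a direct sum of these.* To see this, let $m$ be least with $F_m\ne0$. If $F_m$ contains an eigenvector of $e$, any $e$-equivariant retraction onto its span is filtered.

Otherwise choose $0\neq v\in F_m$, and let $n$ be least with $ev\in F_n$. Then $n>m$. Choose a functional $\lambda$ with $\lambda(F_{<n})=0$ and $\lambda(ev)=1$. Then
$$\xi\mapsto\lambda(\xi+e\xi)\,v+\lambda(\xi)\,ev$$
is a filtered equivariant retraction onto $\langle v,ev\rangle\cong P_{mn}$. Induction on dimension proves the assertion.

Filter $\operatorname{gr}_mX$ by letting its $n$-th term be the image of
$$F_m\cap(F_n+eF_n)\quad(n<m),\qquad\qquad F_m\cap e^{-1}F_n\quad(n\ge m).$$
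Call the graded pieces $X_{m,n}$. This construction is functorial and additive. For $T^i_m$ only $X_{m,m}$ is nonzero, and for $P_{mn}$ only $X_{m,n}$ and $X_{n,m}$ are nonzero. Checking on these summands shows that $e$ induces an isomorphism $X_{m,n}\to X_{n,m}$ for $m<n$, and an idempotent on $X_{m,m}$.

**Lemma 3.3.** *Any maps $g_m:\operatorname{gr}_mX\to\operatorname{gr}_m\tilde X$ that respect these filtrations, isomorphisms and idempotents come from a filtered equivariant map $X\to\tilde X$.*

*Proof.* We may assume that $X$ and $\tilde X$ are basic examples. If they are isomorphic, then $g$ is a single scalar. If they are $T_m^0$ and $T_m^1$ in some order, then $g=0$.

In every other case they share at most one index $m$, and only $g_m$ can be nonzero. Let $n$ and $\tilde n$ be their other indices, where the other index of $T_m^i$ is $m$. If $g_m\neq0$, then $\tilde n<n$. It suffices to find a morphism that is nonzero on $\operatorname{gr}_m$.

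- If $n>m$, send $v$ to any vector of $F_m\tilde X\setminus F_{<m}\tilde X$. This defines a morphism because $F_n\tilde X=\tilde X$.
- If $n=m$, then $\tilde X=P_{\tilde nm}$, and both of its eigenlines lie outside $F_{<m}$. Map onto the appropriate one.
- If $n<m$, use the map $P_{nm}\to P_{\tilde nm}$ with $v\mapsto v$. ∎

### 3.3 The derived bunch

The vertices of the *derived bunch* are the pairs $\{m,\ell\}$ with $m\in O(\ell)$. The two sides of this vertex correspond to $\ell$ and $m$. If $\ell$ is terminal, its side has a single terminal letter $(m,\ell)$. Otherwise its side has the letters $(m,\ell,n)$ for $n\in O(\ell^*)$, ordered by $n$, with
$$(m,\ell,n)^*=(n,\ell^*,m).$$
The fixed triples are special.

A representation $V$ has a derived representation $V'$, with
$$V'_{\{m,\ell\}}=\operatorname{gr}_m\operatorname{gr}_\ell V_v\cong\operatorname{gr}_\ell\operatorname{gr}_mV_v .$$
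If $\ell$ is ordinary, the space $\operatorname{gr}_\ell\cong\operatorname{gr}_{\ell^*}$ has two filtrations, indexed by $O(\ell)$ and $O(\ell^*)$. The second induces the required filtration on $\operatorname{gr}_m\operatorname{gr}_\ell$. The two descriptions of the doubly graded pieces give the required isomorphisms. If $\ell$ is special, apply the construction of §3.2 to $\operatorname{gr}_\ell$, filtered by $O(\ell)$.

**Lemma 3.4.** *Let $S'$ be the set of derived vertices over $S$. Every isomorphism $V'\to\tilde V'$ over $S'$ is induced by an isomorphism $V\to\tilde V$ over $S$.*

*Proof.* For each letter $\ell$ at a vertex of $S$, lift the given maps to a filtered map on $\operatorname{gr}_\ell$, as follows.

- If $\ell$ is special, use Lemma 3.3.
- If $\ell$ is ordinary and $\ell^*$ also lies at a vertex of $S$, treat $\ell$ and $\ell^*$ together by Lemma 3.2.
- Otherwise take any filtered lift.

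Now apply Lemma 3.2 to each $V_v$. The result is a morphism over $S$. It is bijective on all graded pieces, so it is an isomorphism. ∎

A diagram gives a diagram over the derived bunch, on the same graph, by
$$\ell'(h)=\big(\ell(\sigma h),\ \ell(h),\ \ell(\sigma\iota h)\big). \tag{3.1}$$
The last entry is omitted if $\ell(h)$ is terminal.

By induction, the $N$-th derived letter of $h$ records exactly the first $N+1$ letters of $I(h)$ and the first $N$ letters of $I(\sigma h)$. So the sequence of derived vertices of a node and its pair of itineraries determine each other.

**Lemma 3.5.** *The representation $V(\Gamma,L)'$ is of the form $V(\Gamma,L)$ for the labels (3.1).*

*Proof.* The filtrations are sums of the spaces $L_p$, so only special edges need checking. Let $m\le n$ be the letters on the far sides of the lower and the other node of such an edge.

If $m<n$, the edge contributes a sum of copies of $P_{mn}$ and becomes an ordinary edge. Both permitted idempotents induce the isomorphism $v_p\mapsto v_r$.

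If $m=n$, the edge stays special and keeps its idempotent. Its lower node is unchanged. Indeed, the two derived itineraries first differ one place earlier than the original ones, and they differ in the last entry of a triple. ∎

### 3.4 Proof of Theorem 3.1

**The limit diagram.** Let $V^{(N)}$ be the $N$-th derived representation of $V$. A *branch* is a sequence of vertices $p=(p_0,p_1,\dots)$, each lying over the previous one, with every $V^{(N)}_{p_N}\ne0$.

The dimension at a vertex is the sum of the dimensions at the derived vertices over it. So each vertex has only finitely many branches over it. For large $N$, the vertex $p_N$ lies on no branch other than $p$. From then on each of its two filtrations has just one nonzero graded piece, and the space $V^{(N)}_{p_N}$ no longer changes. Call this space $L_p$.

Take the branches as the nodes of a diagram $\Gamma(V)$. A half-edge $h$ is a branch with a choice of side. The vertex $p_{N+1}$ specifies a letter $\ell_N(h)$ at $p_N$. The vertices of the letters $\ell_N(h)^*$ again form a branch, so we may define $\iota$ by $\ell_N(\iota h)=\ell_N(h)^*$.

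The letters $\ell_N$ then satisfy the recursion (3.1). Thus the itineraries of a node determine the branch, and $\Gamma(V)$ is primitive.

For large $N$, if $\ell_N(h)$ is special then $\iota h=h$, because only one branch passes through $p_N$. Also, the isomorphism or idempotent attached to $\ell_N(h)$ no longer changes. These maps make the spaces $L_p$ into a local system $L(V)$.

**The limit is a complete invariant.** Suppose that $V$ and $\tilde V$ have isomorphic pairs $(\Gamma,L)$. Such an isomorphism preserves itineraries, and hence branches.

Let $S$ be a finite set of vertices, and take $N$ large for all branches over $S$. Then $V^{(N)}$ and $\tilde V^{(N)}$ are isomorphic over the set of vertices lying above $S$. Applying Lemma 3.4 $N$ times gives an isomorphism $V\to\tilde V$ over $S$.

The sets of isomorphisms over finite sets $S$ are therefore nonempty, and they are finite. By König's lemma, $V\cong\tilde V$.

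**Conclusion.** By Lemma 3.5 and primitivity, the limit of $V(\Gamma,L)$ is $(\Gamma,L)$, whatever choices were made on special edges. This proves the independence of choices and the bijection.

The representation $V(\Gamma,L)$ splits according to the components of $\Gamma$ and the summands of $L$. Conversely, suppose $V=\bigoplus V_i$. Then each $\Gamma(V_i)$ is a union of components of $\Gamma(V)$, and $L(V)=\bigoplus L(V_i)$. The remaining assertions follow from the Krull–Schmidt theorem for local systems on a connected diagram. ∎

## 4. Proofs of Theorems B and C

**Theorem B.** Take the bunch with vertex set $\mathbb Z$ and the following letters on the two sides of $n$:
$$\text{top}_n<\text{open}_n<\text{bottom}_n,\qquad \text{head}_n<\text{special}_n<\text{tail}_n .$$
Put $\text{bottom}_n^*=\text{top}_{n+1}$ and $\text{tail}_n^*=\text{head}_{n+2}$. Let $\text{open}_n$ be terminal and $\text{special}_n$ be special.

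Representations of this bunch are the same as quadruples $(W,x,\eta,e)$ of finite type with $x^2=\eta^2=0$. The two filtrations are $\operatorname{im}x\subset\ker x\subset W$ and $\operatorname{im}\eta\subset\ker\eta\subset W$. The relation $x\eta x=0$ holds on $V(\Gamma,L)$ exactly when no $y$-arrow goes from a top to a bottom.

Theorems A and 3.1 now give the bijection and the unique decomposition. A connected diagram is a path or a cycle. A local system on a path is a vector space with one idempotent for each special end. A local system on a cycle is a vector space with an automorphism. This gives the list. ∎

**Theorem C.** By Theorem A we may compute in $W$. The assertion about $Q_0$ is then immediate.

The operator $Q_1=x\eta+\eta x$ is the sum of the isomorphisms along the arrows of $\Gamma_1$. Since $\Gamma$ has no directed path $xyx$, a bottom is never a head in $\Gamma_1$, and a top is never a tail. Each of these nodes meets at most two arrows of $\Gamma_1$, and an open node meets at most one.

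So each component of $\Gamma_1$ is an alternating path or cycle lying in at most two degrees. In particular it is finite. Cancelling pairs of adjacent nodes by Gaussian elimination leaves one end node, or nothing, or the map $1+T$, in the three respective cases. ∎

For a nonempty interval $I\subset\mathbb Z$, form a diagram from directed paths $yxy$ starting in the degrees $4i$ for $i\in I$. Whenever $i,i+1\in I$, add an $x$-arrow from the first node of path $i+1$ to the last node of path $i$. Let $\Upsilon_I$ be the resulting module. When $I$ is bounded below, these are Adamyk's seagulls.

**Corollary 4.1.** *The reduced $Q_1$-acyclic modules of finite type are exactly the direct sums, of finite type, of suspensions of the modules $\Upsilon_I$.*

*Proof.* Each $\Upsilon_I$ is $Q_1$-acyclic by Theorem C. Conversely, acyclicity implies that $\Gamma_1$ has no isolated node. So each $x$-arrow $p\to r$ satisfies one of two conditions:

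- a $y$-arrow enters $p$ and a $y$-arrow leaves $r$; or
- a $y$-arrow goes from $p$ to a bottom, and a $y$-arrow goes from a top to $r$.

Likewise, each open node has a $y$-arrow to a bottom or from a top. The $x$-arrows of the first kind are thus the middles of disjoint paths $yxy$ covering all the nodes. Those of the second kind join these paths as described. ∎

## 5. Proof of Theorem D

By Theorem 3.1, complementing $\varepsilon$ on any set of special edges does not change $M(\Gamma,L)$ up to isomorphism. We use this in all three parts.

Part (3) is now immediate. The formulas defining $M(W,\varepsilon)$ are self-dual under $a\leftrightarrow d$, $b\leftrightarrow c$. Duality reverses both orders on letters, so it exchanges the roles of the two nodes of a special edge. On such an edge, the transpose of $\varepsilon$ is the complement of the new standard idempotent.

For parts (1) and (2) we use the following criterion.

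**Lemma 5.1.** *Let $N$ and $W$ have finite type. Let $P\subset N$ be the submodule generated by a family $\mathcal G$ of elements, and let $F$ be the free module on $\mathcal G$. Suppose that:*

- *$\varphi$ and $\alpha$ satisfy (2.1) modulo $P$;*
- *their images generate $N/P$;*
- *$N$ and $M(W,\varepsilon)\oplus F$ have the same Poincaré series.*

*Then $N\cong M(W,\varepsilon)\oplus F$.*

*Proof.* Lemma 2.1 gives a surjection $M(W,\varepsilon)\to N/P$. Counting dimensions shows that it and $F\to P$ are bijective. The extension splits because $F$ is injective. ∎

Below, $\equiv$ denotes congruence modulo $P$. The Poincaré series of $\Theta$, $J$ and $A$ are
$$\vartheta=t^{-1}+1+t^2,\qquad j=t^{-2}+t^{-1}+1+t+t^2,\qquad \pi=(1+t)(1+t^2)(1+t^3).$$
The Cartan formula shows that if a module $C$ is generated by $g$, then $C\otimes M$ is generated by $g\otimes M$.

### 5.1 The Joker

Let $g$ generate $J$. For $m\in M$, put
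$$\langle m\rangle=g\otimes m,\qquad\varphi(m)=yg\otimes m+xg\otimes xm.$$
Since $xyg=0$, we have
$$x\varphi=\varphi x,\qquad y\langle m\rangle=\langle ym\rangle+\varphi(m).$$
We apply Lemma 5.1 to $\varphi|_W$, with $\varepsilon$ complemented on all special nodes. Choose a basis of $W$ consisting of the following three kinds of vectors.

*Special vectors $w$ with $\varepsilon w=0$.* Put $\alpha(w)=\langle w\rangle$. Then $y\alpha(w)=\varphi(w)$.

*Pairs $w,\ v=\eta w$ along a $y$-arrow.* Put $\langle w\rangle$ in $\mathcal G$. Then $\varphi(w)\equiv\langle v\rangle$, and so $y\varphi(w)\equiv\varphi(v)$.

*Vectors $u\in U$.* Put $\langle au\rangle,\langle bu\rangle,\langle u\rangle$ in $\mathcal G$. Then $P$ contains, successively,
$$\varphi(au),\quad \varphi(bu)=x\varphi(au),\quad \langle cu\rangle=y\langle bu\rangle+\varphi(bu),\quad\varphi(cu)=y\langle cu\rangle,\quad \varphi(du)=x\varphi(cu).$$
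Also $\varphi(u)\equiv\langle du\rangle$, so $y\varphi(u)\equiv\varphi(du)\equiv0$.

This proves (2.1). It also shows that every $\langle m\rangle$ lies in the span of $P$ and the images of $\varphi|_W$ and $\alpha$. The Poincaré series agree because
$$j(1+t^2)=1+t^2+t^{-2}\pi,\qquad j^2=1+(t^{-4}+t^{-3}+t^{-2})\pi .$$
This proves (1).

### 5.2 The question mark: itineraries

**Claim.** *Let $p,r$ be undeleted nodes of equal degree and class. On either side, if the itinerary of $p$ is smaller than that of $r$, then the itinerary of $p'$ is smaller than that of $r'$.*

We use induction on the position of the first difference. Write K′ and B′ for the images of the two classes. Nodes of B′ are tops, while nodes of K′ are open or bottoms. So B′ precedes K′ in the order.

*The $y$-side.* Record the first letter and the class of the next node. The table lists all possibilities in increasing order, with their images below them.

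| | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
| from K | head, K | head, B | special, K | special, B | tail, K |
| image | head, K′ | special, B′ | special, K′ | tail, B′ | tail, K′ |
| from B | head, B | special, K | special, B | tail, K | tail, B |
| image | head, B′ | head, K′ | special, B′ | special, K′ | tail, B′ |

Both image rows are increasing. If $p$ and $r$ fall in the same column, apply induction to the next nodes.

*The $x$-side.* For class B, apply induction to the adjacent tops. For class K there are three possibilities, in increasing order:

1. a top whose bottom is deleted, with itinerary (top, head, open);
2. any other top;
3. an open node.

The image itinerary in the first case is (open). In the second it begins with "bottom", and its first three letters are at most (bottom, tail, top), by the last row of the table. In the third it is (bottom, tail, open). These are again in increasing order. Two different itineraries can fall in the same case only in case 2, and there induction applies. This proves the Claim.

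By the Claim, each special edge that is kept also keeps its lower node. Moreover, distinct nodes $p',r'$ of equal degree have different pairs of itineraries.

The appended nodes are exactly the ends of the $y$-arrows from a top to an open node, so they are recognized by their itineraries. If two of them had the same degree and itineraries, then so would the nodes to which they are appended. Hence $\Gamma^\natural$ is primitive.

### 5.3 The question mark: modules

Now put $\langle m\rangle=q\otimes m\in\Theta\otimes M$. Since $yq=0$, we have
$$y\langle m\rangle=\langle ym\rangle+x\langle xm\rangle. \tag{5.1}$$
For $w\in L_p$, write $w',w'',w'''$ for its copies in $L^\natural$. Define
$$\varphi(w')=\begin{cases}\langle w\rangle&p\text{ of class K},\\ x\langle xw\rangle&p\text{ of class B},\end{cases}\qquad\varphi(w'')=x\langle w\rangle,\qquad\varphi(w''')=yx\langle w\rangle .$$

Choose corresponding bases along each $y$-arrow, and along each special edge between different classes. At special ends, and on special edges within one class, choose bases of eigenvectors of $\varepsilon$. The next table defines $\mathcal G$ and $\alpha$. Its relations all follow from (5.1).

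| | Basis vectors | Put in $\mathcal G$ | Relations |
|---|---|---|---|
| 1 | $\eta w=v$, from K to K | none | $y\varphi(w')=\varphi(v')$ |
| 2 | $\eta w=v$, from B to B | $\langle w\rangle$ | $\varphi(w')\equiv\langle v\rangle$ and $y\langle v\rangle=\varphi(v')$ |
| 3 | $\eta w=v$, from B to K | none | $\alpha(w'+v'):=\langle w\rangle$; $y\langle w\rangle=\varphi(w'+v')$ and $y\varphi(v')=0$ |
| 4 | $\eta w=v$, exceptional | $\langle w\rangle$ | $\langle v\rangle=y\langle w\rangle\equiv0$ and $x\langle xv\rangle=y\langle v\rangle\equiv0$ |
| 5 | special, class K, $\varepsilon w=0$ | none | $y\varphi(w')=0$ |
| 6 | special, class K, $\varepsilon w=w$ | $\langle bw\rangle$ | $\alpha(w'):=\langle aw\rangle$; $y\langle aw\rangle\equiv\varphi(w')$ |
| 7 | special, class B, $\varepsilon w=0$ | none | $\alpha(w'):=\langle w\rangle$; $y\langle w\rangle=\varphi(w')$ |
| 8 | special, class B, $\varepsilon w=w$ | $\langle aw\rangle,\langle bw\rangle$ | $\langle w\rangle\equiv0$, $\varphi(w')\equiv\langle dw\rangle$ and $y\langle dw\rangle=0$ |
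| 9 | $v$ in K, $w$ in B, $\varepsilon v=\varepsilon w=w$ | $\langle aw\rangle,\langle bw\rangle$ | $\langle w\rangle\equiv0$ and $y\varphi(v')=\langle dw\rangle\equiv\varphi(w')$ |

**The relations for $y$.** Together with $y\varphi(w'')=\varphi(w''')$, the table gives the last two conditions of (2.1) for $(\Gamma^\natural,L^\natural)$. On each special edge the idempotent is one of the two permitted ones. For kept edges this follows from §5.2. In row 3 the lower node is that of $w'$, and the idempotent is $w'\mapsto w'+v'$, $v'\mapsto0$, which is the complement of the standard one.

**The relation $x\varphi\equiv\varphi x$.** This is immediate from the definition except in two cases. If $w$ lies at a top whose bottom was deleted, then $x\langle w\rangle\equiv0$ by row 4. If $w$ lies at an undeleted open node, then $xw=xyw=0$. Applying (5.1) twice gives
$$x\varphi(w''')=y^2\langle w\rangle=\langle zw\rangle+x\langle xyw\rangle=0.$$

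**Generation.** We have $\langle cw\rangle=y\langle bw\rangle$, and in row 6 we have $\langle dw\rangle=y\langle w\rangle$. With the table, this shows that every $\langle m\rangle$ lies in the submodule generated by $P$ and the images of $\varphi$ and $\alpha$.

**Poincaré series.** Since $\vartheta(1+t)=tj+1$, we may distribute the series of $\Theta\otimes M$ as follows, each share being measured from the degree of the vector concerned.

- A vector at a bottom has share $tj$.
- A vector at a top has share $t^{-1}$.
- A vector at an open node has share $t^{-1}+(1+t^2)$. Except in row 4, the term $1+t^2$ accounts for the appended nodes.
- Each basis vector of $U$ adds $\vartheta(j-1)$.

Rows 1, 3, 5 and 7 then balance immediately. The other rows balance by the identities
$$\begin{aligned}
tj(1+t^2)&=t+t^3+t^{-1}\pi&&\text{(row 2)},\\
\vartheta+t^3j&=t^{-1}\pi&&\text{(row 4)},\\
t^{-1}+\vartheta(j-1)&=t^{-1}j+t^{-2}\pi&&\text{(row 6)},\\
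tj+\vartheta(j-1)&=t+(t^{-3}+t^{-2})\pi&&\text{(rows 8 and 9)}.
\end{aligned}$$
Lemma 5.1 now proves (2). ∎

**Remark.** For reduced $N$, the stable maps $\Sigma^n\mathbb F\to N$ form the degree $n$ part of the socle of $N$ [P, §2]. By inspection, the socle of $M(W,\varepsilon)$ is $(\ker x\cap\ker\eta\cap\ker\varepsilon)\oplus dU$. So Theorem D computes, as vector spaces, the Picard-graded stable Ext groups from $\mathbb F$ to any module of finite type.

## 6. Proof of Corollary E

**Pairs of idempotents.** We first recall their classical classification. Let $e,f$ be an indecomposable pair on a finite-dimensional space. The operator $(1+e+f)^2$ commutes with $e$ and $f$, so it is invertible or nilpotent. Also
$$\ker(1+e+f)=(\operatorname{im}e\cap\ker f)\oplus(\ker e\cap\operatorname{im}f).$$
So it is invertible exactly when $\operatorname{im}f$ and $\ker f$ are the graphs of maps
$$\mu:\operatorname{im}e\to\ker e,\qquad\nu:\ker e\to\operatorname{im}e .$$
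Two such graphs are complementary exactly when $1+\nu\mu$ is invertible.

The pairs in the invertible case are thus the representations of an oriented 2-cycle with $1+\nu\mu$ invertible. The indecomposable ones are:

- two nilpotent representations in each dimension $r\ge1$;
- one representation of dimension $2r\deg g$ for each $r\ge1$ and each irreducible $g\ne T,T+1$.

The operator $(e+f)^2$ acts as $\nu\mu(1+\nu\mu)^{-1}$ on $\operatorname{im}e$ and as $\mu\nu(1+\mu\nu)^{-1}$ on $\ker e$. So the nilpotent representations are exactly the pairs with $(e+f)^2$ nilpotent. Replacing $f$ by $1+f$ matches these with the pairs for which $(1+e+f)^2$ is nilpotent. This gives two more indecomposables in each dimension.

The product of $(1-t^{\deg g})^{-1}$ over all irreducible $g$ is $(1-2t)^{-1}$. It follows that $G(t)$ is the generating function for pairs of idempotents.

**Counting modules.** By Theorem A we must count the marked module structures on $\Lambda_s\otimes V$ that induce its $E(1)$-action, where $\dim V=n$. They are counted up to $\operatorname{Aut}_{E(1)}(\Lambda_s\otimes V)=GL(V)$. The grading and the equation $Q_1=x\eta+\eta x$ force
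$$\eta(u_i\otimes v)=u_{i+1}\otimes p_iv,\qquad\eta(w_i\otimes v)=w_{i+1}\otimes(1+p_i)v\qquad(1\le i<s)$$
for some endomorphisms $p_i$ of $V$. The relation $x\eta x=0$ then holds automatically.

If $s=1$, then $\eta=0$, and a marking is a pair of idempotents on $V$. This gives $G(t)$.

If $s\ge3$, then $\eta^2=0$ says that $p_{i+1}p_i=0=(1+p_{i+1})(1+p_i)$. Equivalently, $p_{i+1}=1+p_i$ and $p_1$ is idempotent. The $\eta$-homology then consists of two copies of $\ker p_1$ and two copies of $\operatorname{im}p_1$, lying in four different degrees. A marking is therefore a pair of idempotents on each of these two spaces. This gives $G(t)^2$.

If $s=2$, then $p_1$ is arbitrary. A marking consists of idempotents on the kernels and cokernels of $p_1$ and $1+p_1$. For $n=1$ this gives $2\cdot4=8$ modules, in agreement with [P].

Finally, for any $s$, take an indecomposable pair of idempotents on $V$, with $p_1=0$ when $s\ge2$. This gives an indecomposable module restricting stably to $\Lambda_s^{\oplus n}$. ∎

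**Remark.** The finite type hypothesis in Theorem B cannot be dropped. Take $s=2$, let $V$ have any dimension, and let $p_1$ and $1+p_1$ be invertible. The resulting marked modules are just the modules over the principal ideal domain $\mathbb F[T,(T^2+T)^{-1}]$, and these need not be direct sums of indecomposables.
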